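# A short proof of spatial mixing for independent sets on Poisson trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dani, Hayes and Moore located the spatial mixing threshold of the hard-core model on the Poisson($d$) tree at fugacity $(e+o(1))/d$, and proved further mixing bounds for small $d$. We prove all four parts of their theorem by three short arguments: the triangle inequality in $\ell^q$, an exchange of two independent trees, and an exact formula for a first moment. Each argument gives more than their theorem states. In a supplement we prove their conjecture that the critical mean degree at infinite fugacity is $e$.

## 1. Results

Fix $d>1$. Let $T$ be the Galton–Watson tree with Poisson($d$) offspring, and let $T_v$ be the subtree rooted at $v$. The hard-core model with fugacity $\lambda$ on a finite graph gives each independent set $I$ of *occupied* vertices probability proportional to $\lambda^{|I|}$.

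Let $\Psi$ be a finite vertex set, and let $\Gamma\subseteq\Psi$ contain every vertex of $\Psi$ that has a neighbour outside $\Psi$. For a feasible configuration $\sigma$ on $\Gamma$, let $\mu^\sigma$ be the model on $\Psi$ conditioned on $\sigma$. Consider the total variation distance between the marginals of $\mu^\sigma$ and $\mu^\tau$ on a set $\Lambda\subseteq\Psi$.

- *Weak spatial mixing* (WSM) holds if, for each fixed $\Lambda$, this distance tends to $0$ uniformly as $\operatorname{dist}(\Lambda,\Gamma)\to\infty$.
- *Strong spatial mixing* (SSM) holds if it does so as $\operatorname{dist}(\Lambda,\{\sigma\ne\tau\})\to\infty$.

SSM implies WSM. Our subject is the following theorem.

**Theorem 1** (Dani, Hayes and Moore [3, Theorem 1.2]). *Let $0<\lambda<\infty$. Almost surely, conditioned on $T$ being infinite:*

1. *WSM holds for every $\lambda$ if $d<1.179\ldots$.*
2. *SSM holds if $\lambda<\frac{4d^2}{(d^2-1)^2}$ when $d<\sqrt{2+\sqrt5}$, and if $\lambda<\frac{3+\sqrt{1+4d^2}}{2d^2-4}$ otherwise.*
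3. *WSM holds if $\lambda<(e-o(1))/d$, as $d\to\infty$.*
4. *WSM fails at $\lambda=(e+o(1))/d$, as $d\to\infty$.*

We prove a stronger statement. Write $\lambda_c(d)=d^d/(d-1)^{d+1}$.

**Theorem 2.** *Let $d>1$ and $0<\lambda<\infty$.*

**(a)** *If $\lambda<\lambda_c(d)$, then almost surely SSM holds, with exponential decay.*

**(b)** *If $d(1+e^{-d})<2$, that is, $d<1.687\ldots$, then almost surely WSM holds, with exponential decay.*

**(c)** *If $\lambda d>G(\lambda):=(1+\lambda)^2e^{(1+\lambda)^2}$, then WSM fails almost surely on the event that $T$ is infinite.*

*Proof of Theorem 1 from Theorem 2.* Part 1 is contained in (b). Part 3 follows from (a), because $\lambda_c(d)>e/(d-1)$. Part 2 also follows from (a), because
$$\frac{4d^2}{(d^2-1)^2}\le\frac d{(d-1)^2}\le\lambda_c(d)\qquad(d>1),$$
$$\frac{3+\sqrt{1+4d^2}}{2d^2-4}\le\frac{d+2}{d^2-2}\le\frac2{d-1}\le\lambda_c(d)\qquad(d\ge2).$$
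For part 4, note that $G(\lambda)=e+4e\lambda+O(\lambda^2)$ and $4e<11$. So for large $d$, (c) applies at $\lambda=c/d$ for any fixed $c>e$. It also applies at $\lambda=e/(d-11)$, where $\lambda d=e+11\lambda$. ∎

### Previous work and what is new

**Parts 2 and 3.** In [3], part 2 is proved by bounding derivatives along paths. Part 3 uses pruning and grafting to compare $T$ with biregular trees, two fixed-point lemmas, and large deviation bounds for the number of atypical vertices on every path.

The best known result is statement (a), due to Sinclair, Srivastava, Štefankovič and Yin [7]. It improves a bound of Sinclair, Srivastava and Yin [8]. They prove an $\ell^q$ contraction in the coordinate $\operatorname{arcsinh}\sqrt R$, where $R$ is the odds of occupation. This requires a multivariate optimization to find the worst values at the children, followed by an optimization over the number of children. Recent papers [2, 4] rely on that analysis.

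The statement (a) and the idea of an adapted $\ell^q$ norm are theirs. Our contribution is the coordinate $(\log(1+R))^{1/q}$. In it, the recursion is a function of the $\ell^q$ norm of the children's values alone. Both optimizations disappear, and one derivative in one variable remains. The coordinate is related to the square root used for point processes by Michelen and Perkins [6].

**Part 1.** The best previous constant we know is $1.179\ldots$, obtained in [3] by averaging path derivatives over the leaves attached to a path. We replace this by a one-step inequality for a mean, and obtain $1.687\ldots$.

**Part 4.** The only previous proof we know is in [3]. It approximates the recursion for a mean and constructs oscillating intervals that withstand the approximation error. We use an exact recursion for a different mean, and obtain an explicit criterion.

Sections 2–5 contain the whole proof. The only outside result used is the classical description of the extinction probability of a branching process. Section 6 contains two supplements that are not needed for Theorem 1.

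## 2. The tree recursion

This section is standard (see [9, 3]). The *top $n$ levels* of a rooted tree are its vertices of depth less than $n$. Sums and products over $w$ run over the children of the vertex in question. Put
$$F(t)=\log(1+\lambda e^{-t}),\qquad t\ge0.$$
This function is strictly decreasing and $1$-Lipschitz.

For a finite vertex set $H$, let $p^H(v)$ be the probability that $v$ is occupied in the model on $H\cap T_v$. Let $X^H(v)=-\log(1-p^H(v))$. If $v\in H$, the odds that $v$ is occupied are $\lambda\prod_w(1-p^H(w))$. Hence
$$X^H(v)=F\Big(\sum_wX^H(w)\Big)\ \text{ if }v\in H,\qquad X^H(v)=0\ \text{ if }v\notin H.\tag{1}$$

When $H$ is the top $n$ levels, denote the values at the root by $X_n=X_n(T)$ and $p_n$, and the odds by $R_n\in[0,\lambda]$. Thus
$$X_0=0,\qquad X_{n+1}=F\Big(\sum_wX_n(T_w)\Big),\qquad R_n=e^{X_n}-1,\qquad p_n=\frac{R_n}{1+R_n}.$$

If $H$ contains the top $n$ levels of $T_v$, then
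$$X^H(v)\text{ lies between }X_n(T_v)\text{ and }X_{n+1}(T_v).\tag{2}$$
For $n=0$ this says $0\le X^H(v)\le F(0)$. The general case follows by induction, since $F$ is decreasing. In particular,
$$X_0\le X_2\le X_4\le\dots\le X_5\le X_3\le X_1.\tag{3}$$

**Lemma 3.**

(i) *Let $\varepsilon_n(v)$ be the supremum of $|p^H(v)-p^{H'}(v)|$ over $H,H'$ that agree on the top $n$ levels of $T_v$. If $\varepsilon_n(v)\to0$ for all $v$, then SSM holds.*

(ii) *If $|p_{n+1}(T_v)-p_n(T_v)|\to0$ for all $v$, then WSM holds.*

(iii) *If WSM holds, then $p_n(T)$ converges.*

*In (i) and (ii), exponential convergence gives exponential decay.*

*Proof.* Off $\Gamma$, the measure $\mu^\sigma$ is the model on the set $H$ obtained from $\Psi$ by deleting $\Gamma$ and the neighbours of its occupied vertices. Define $H'$ likewise from $\tau$.

The model on $H$ can be sampled from the root down: $v$ is vacant if its parent is occupied, and otherwise is occupied with probability $p^H(v)$. Let $\Lambda$ lie in the top $k$ levels. Coupling the two samplings bounds the distance on $\Lambda$ by the finite sum
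$$\sum_{\operatorname{depth}(v)<k}|p^H(v)-p^{H'}(v)|,$$
provided $\sigma$ and $\tau$ do not disagree in $\Lambda$.

If $\operatorname{dist}(\Lambda,\{\sigma\ne\tau\})\ge n+2k$, then $H$ and $H'$ agree on the top $n+k$ levels. This gives (i). If $\operatorname{dist}(\Lambda,\Gamma)\ge n+2k$, then both contain those levels, and (2) gives (ii).

For (iii), let $\Psi$ be the top $k$ levels and $\Gamma$ its inner boundary. Each $p_n$ with $n\ge k$ is an average over $\sigma$ of $\mu^\sigma(\text{root occupied})$. So WSM makes $(p_n)$ a Cauchy sequence. ∎

To verify (i) or (ii) almost surely, it suffices to consider the root, since there are countably many vertices and each $T_v$ has the law of $T$. Also, if $Y_n\ge0$ and $\mathbb EY_n=O(\rho^n)$, then $Y_n=O(r^n)$ almost surely for each $r>\rho$, because $\sum_n Y_nr^{-n}$ has finite mean.

## 3. Proof of (a): the triangle inequality

Since $\lambda_c$ is continuous and tends to $0$, we can write $\lambda=\lambda_c(b)$ with $b>d$.

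**Lemma 4.** *For some $q>1$, the function $\psi(s)=F(s^q)^{1/q}$ is $b^{-1/q}$-Lipschitz on $[0,\infty)$.*

*Proof.* For $t>0$ put $R=\lambda e^{-t}$, $X=\log(1+R)$ and $p=R/(1+R)$. With $t=s^q$ and $\alpha=1-1/q$, we have $|\psi'(s)|=p\,(t/X)^\alpha$. Moreover,
$$\frac{d}{dt}\log\big(p\,(t/X)^\alpha\big)=(1-p)\big(\alpha h(t)-1\big),\qquad h(t)=\frac{1+R}{t}+\frac{R}{\log(1+R)}.$$
Both terms of $h$ decrease in $t$, and $h>1$. So we can place the global maximum of $p\,(t/X)^\alpha$ at any $t_*>0$ we like, by choosing $\alpha=1/h(t_*)\in(0,1)$.

Choose the point where $R=1/(b-1)$. There $\lambda=R(1+R)^b$, so $t_*=bX$ and $p=1/b$. The maximum is therefore $b^{\alpha-1}=b^{-1/q}$. ∎

Put $u=(X^H)^{1/q}$ and $u'=(X^{H'})^{1/q}$. For $v\in H$, recursion (1) reads
$$u(v)=\psi\big(\|(u(w))_w\|_q\big).$$
For $v\in H\cap H'$, Lemma 4 and the triangle inequality in $\ell^q$ give
$$|u(v)-u'(v)|^q\le\frac1b\sum_w|u(w)-u'(w)|^q.$$
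This also holds when $v$ is in neither set, since the left side is then $0$.

Suppose $H$ and $H'$ agree on the top $n$ levels, and let $Z_n$ be the number of vertices of depth $n$. Iterating the inequality gives
$$|u(\text{root})-u'(\text{root})|^q\le F(0)\,Z_n\,b^{-n}.$$
The right side does not depend on $H,H'$ and has mean $F(0)(d/b)^n$. So it almost surely decays exponentially. Since $p^H=1-\exp(-u^q)$ is a Lipschitz function of $u$, Lemma 3(i) proves (a). ∎

*Remark.* At $t_*$ we have $h=2R/X>2$, so $q<2$. If $\lambda=(1-\gamma)e/d$, then $d/b<1-\gamma$, so the decay is $O(e^{-\gamma n/2})$. The rate proved in [3, Section 7] is $e^{-\gamma^2n/56}$, for large $d$.

## 4. Proof of (b): exchanging two trees

Let $\Delta_n=(-1)^n(X_{n+1}-X_n)$, which is nonnegative by (3), and let $D_n=\mathbb E\Delta_n$. Fix $n\ge1$.

Let $T'$ be an independent copy of $T$, and mark its quantities with primes. Form $T^+$ by attaching $T'$ to the root of $T$ as one more child. Then $R_n(T^+)=R_n/(1+R'_{n-1})$, so
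$$X_n(T^+)=\log(1+R_n+R'_{n-1})-X'_{n-1}.$$
Therefore
$$\Delta_n(T^+)=\Delta'_{n-1}+(-1)^n\big[\log(1+R_{n+1}+R'_n)-\log(1+R_n+R'_{n-1})\big].$$
Take expectations, and exchange $T$ and $T'$ in the last logarithm. This gives
$$\mathbb E\,\Delta_n(T^+)=D_{n-1}+(-1)^n\,\mathbb E\log\frac{1+R_{n+1}+R'_n}{1+R_{n-1}+R'_n}\le D_{n-1},$$
because $(-1)^n(R_{n+1}-R_{n-1})\le0$ by (3).

Let $N$ be the number of children of the root of $T$. Since $k\,\mathbb P(N=k)=d\,\mathbb P(N=k-1)$,
$$\mathbb E[N\Delta_n]=d\,\mathbb E\,\Delta_n(T^+)\le d\,D_{n-1}.$$
If $N=0$, then $\Delta_n=0$. If $N=1$, then $\Delta_n\le\Delta_{n-1}(T_w)$ for the only child $w$, because $F$ is $1$-Lipschitz. Hence
$$2D_n\le\mathbb E[N\Delta_n]+\mathbb E[\Delta_n\mathbf 1_{N=1}]\le(d+de^{-d})\,D_{n-1}.$$
So $D_n$ decays exponentially when $d(1+e^{-d})<2$. Since $|p_{n+1}-p_n|\le\Delta_n$, Lemma 3(ii) proves (b). ∎

## 5. Proof of (c): the mean odds

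Put $a=(1+\lambda)^2$ and $m_n=\mathbb ER_n$. Since $R_{n+1}=\lambda\prod_w(1-p_n(T_w))$, the Poisson generating function gives
$$m_{n+1}=\lambda\exp(-d\,\mathbb Ep_n).\tag{4}$$
The map $R\mapsto R/(1+R)$ has slope at least $1/a$ on $[0,\lambda]$. By (3), $(-1)^n(R_{n+1}-R_n)\ge0$ on every tree. So $|\mathbb Ep_{n+1}-\mathbb Ep_n|\ge|m_{n+1}-m_n|/a$. The mean value theorem applied to (4) now gives
$$|m_{n+2}-m_{n+1}|\ge\frac{d\min(m_{n+1},m_{n+2})}{a}\,|m_{n+1}-m_n|.\tag{5}$$
In particular these differences are all nonzero, since $m_0=0$ and $m_n>0$ for $n\ge1$.

Suppose $X_n$ converges almost surely. Then $m_n$ converges to some $m$. From (4) and $p_n\le R_n$ we get $m\ge\lambda e^{-dm}$. Thus $dm\,e^{dm}\ge\lambda d>ae^a$, so $dm>a$. By (5), the differences $|m_{n+1}-m_n|$ eventually increase, which is a contradiction. Hence
$$z:=\mathbb P(X_n\text{ converges})<1.$$

We finish with the usual zero–one argument, as in [3]. The limits $X^-\le X^+$ along even and odd $n$ satisfy $X^\pm=F(\sum_wX^\mp(T_w))$. Since $F$ is strictly decreasing, they agree at the root if and only if they agree at every child. So $z=e^{d(z-1)}$.

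The only solution of this equation in $[0,1)$ is the extinction probability. Since $X_n$ converges on every finite tree, it diverges on almost every infinite tree. Lemma 3(iii) proves (c). ∎

This completes the proofs of Theorems 2 and 1.

## 6. Two supplements

### 6.1 WSM does not return at larger fugacity

WSM need not be monotone in $\lambda$, and [3] leaves open whether the Poisson tree has a single threshold. For large $d$, we confine all transitions to a window of width $O(d^{-2})$.

**Proposition 5.** *Let $d$ be sufficiently large. Almost surely on the event that $T$ is infinite, SSM holds if $\lambda\le e/(d-1)$, and WSM fails if $e/(d-11)\le\lambda<\infty$.*

*Proof.* The first claim follows from (a). The function $\lambda d-G(\lambda)$ is concave, and for large $d$ it is positive at $e/(d-11)$ and at $1$. So (c) covers the interval between these points.

Now let $\lambda\ge1$ and $d\ge16$. Put $Q_w=R_n(T_w)/\lambda\in[0,1]$. Since $1+\lambda Q_w\ge(1+\lambda)^{Q_w}$,
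$$p_{n+1}\le\min\{1,(1+\lambda)^{1-\sum_wQ_w}\}\le2^{1-\sum_wQ_w}\le2\prod_w(1-Q_w/2).$$
If $m_n\ge\lambda/2$, this gives $\mathbb Ep_{n+1}\le2e^{-d/4}$. Then (4) gives $m_{n+2}\ge\lambda\exp(-2de^{-d/4})\ge\lambda/2$.

Since $m_1=\lambda$, these bounds hold for all odd $n$. For such $n$ we have $\mathbb Ep_n\ge m_n/(1+\lambda)\ge1/4$, while $\mathbb Ep_{n+1}\le2e^{-4}<1/4$. So $z<1$, and the zero–one argument applies. ∎

### 6.2 Infinite fugacity

At $\lambda=\infty$, the measure $\mu^\sigma$ is uniform on the largest independent sets compatible with $\sigma$. Let $d^*$ be the largest number such that, for all $1<d<d^*$, an infinite $T$ almost surely has WSM but not SSM. Theorem 1.3 of [3] states that $1.434\ldots\le d^*\le e$, and the authors conjecture that $d^*=e$.

**Theorem 6.** *At $\lambda=\infty$, WSM holds almost surely if $d<e$, and fails with positive probability if $d>e$. SSM fails almost surely on the event that $T$ is infinite. Thus $d^*=e$.*

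As in [3], we use the Karp–Sipser labelling [5]. The new step is an exchange like that of Section 4. A similar cancellation, arising from random signs, is used for random 2-SAT in [1].

*Proof.* The finite-volume measures are limits as $\lambda\to\infty$, so the estimates proving Lemma 3(ii) and (iii) pass to the limit. Let $x_n(v)=\lim_{\lambda\to\infty}X_n(T_v)\in[0,\infty]$, so that now $p_n=1-e^{-x_n}$.

By induction, $R_{n+1}(T_v)$ is asymptotic to a positive constant times $\lambda^{1-k}$, where $k$ is the number of children with $x_n=\infty$. So $x_{n+1}(v)$ is infinite if $k=0$, finite if $k=1$, and zero if $k\ge2$.

By (3), each vertex is of one of three kinds:

- *forced*: $x_n=\infty$ for all large $n$;
- *free*: $x_n<\infty$ for all large $n$;
- *alternating*: $x_n=\infty$ exactly for odd $n$.

The numbers $s_n=\mathbb P(x_n(\text{root})=\infty)$ satisfy $s_0=0$ and $s_{n+1}=e^{-ds_n}$. The root is alternating with probability $\lim|s_{n+1}-s_n|$. Define $W$ by $We^W=d$. The map $s\mapsto e^{-ds}$ has the unique fixed point $W/d$, with slope $-W$ there.

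**The case $d>e$.** The fixed point is repelling, and $s_n$ never equals it because the map is injective. So $s_n$ diverges, and alternating vertices have positive probability. Hence, with positive probability, the root has exactly two children and both are alternating. Then $p_n$ alternates between $0$ and $1$, and WSM fails.

**The case $d<e$.** In the variable $t=\sqrt{ds}$ the map is $t\mapsto\sqrt d\,e^{-t^2/2}$, which has Lipschitz constant $\sqrt{d/e}<1$. So $s_n\to W/d$, and almost surely no vertex is alternating. A vertex is then forced exactly when it has no forced child.

A vertex with two or more forced children has $x_n=0$ eventually. It remains to prove that $x_n$ converges at *balanced* vertices, meaning those with exactly one forced child. A vertex is balanced with probability $We^{-W}=W^2/d$.

Condition on $v$ being balanced, with forced child $w$. Let $\mathcal A$ be the set of balanced children of $w$, and $\mathcal B$ the set of balanced children of $v$. The conditioning concerns only the numbers of forced children of $v$ and of $w$. By Poisson thinning, the families of subtrees rooted in $\mathcal A$ and in $\mathcal B$ are therefore independent and identically distributed. Each consists of Poisson($W^2$) many independent trees conditioned to have a balanced root.

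Let $A_n$ and $B_n$ be the sums of $x_n$ over $\mathcal A$ and $\mathcal B$. Two steps of the recursion give, for large $n$,
$$x_n(v)=\log\big(1+e^{A_{n-2}-B_{n-1}}\big).$$
Use superscripts $-$ and $+$ for limits along even and odd $n$. Then $x^+(v)\le\log2+A^+$. Iterating this bound explores a branching process of mean $W^2<1$, which is almost surely finite and has mean total size $1/(1-W^2)$. So $x^+(v)$ has conditional mean at most $(\log2)/(1-W^2)$, and $A^\pm,B^\pm$ are integrable. We may therefore write
$$x^+(v)-x^-(v)=\log\big(e^{A^+}+e^{B^-}\big)-\log\big(e^{A^-}+e^{B^+}\big)+(B^+-B^-).$$
Exchanging the two families shows that the two logarithms have the same mean. So $\delta=\mathbb E[x^+(v)-x^-(v)\mid v\text{ balanced}]$ satisfies $\delta=W^2\delta$. Hence $\delta=0$, and WSM holds.

**Failure of SSM.** A vertex with an infinite subtree has, with a fixed positive probability, at least two children with infinite subtrees. So an infinite $T$ almost surely contains a two-sided infinite path $(v_i)_{i\in\mathbb Z}$.

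Let $\sigma$ make all outside neighbours of $\{v_{-m},\dots,v_m\}$ vacant. Let $\tau$ be the same, except that $v_{\pm(m+1)}$ are occupied. These conditions leave paths centred at $v_0$ with $2m+1$ and $2m-1$ vertices. Each path has a unique maximum independent set, and exactly one of the two sets contains $v_0$. Since $m$ is arbitrary, SSM fails. ∎
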